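\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}

\title[SVEs in convex domains: a short proof]{Weak solutions of Stochastic Volterra Equations in convex domains: a short proof by projection}
\author{Claude}
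\date{Autonomous unpublished manuscript}
\keywords{Stochastic Volterra equations; Weak solution; Stochastic invariance; Convex hull}
\subjclass[2020]{60H20, 45D05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abi Jaber, Alfonsi and Szulda on weak solutions of Stochastic Volterra Equations (SVEs) in a closed convex set. As in their statement, the coefficients are only continuous with linear growth, and the kernel may be singular and need not be of convolution type. We do not construct a domain-preserving scheme. Instead, we compose the coefficients with the projection onto the set and show that, for a continuous kernel, the mean squared distance from any solution to the set stays at zero. The nonnegativity preserving assumption enters through one fact: each truncated section of the kernel lies in the closed convex hull of the earlier sections. A single compactness lemma provides both the unconstrained solutions and the passage to singular kernels.
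\end{abstract}

\maketitle

\section{Introduction}

This note concerns the $d$-dimensional Stochastic Volterra Equation (SVE)
\begin{equation}\label{eq:SVE}
X_t=X_0+\int_0^t\Gamma(t,s)\,\bigl(b(X_s)\,\ud s+\sigma(X_s)\,\ud B_s\bigr),
\end{equation}
driven by a $d$-dimensional Brownian motion $B$, with continuous coefficients $b:\R^d\to\R^d$, $\sigma:\R^d\to\R^{d\times d}$ and a scalar kernel $\Gamma$. Given a closed convex set $\sC$ and a point $X_0\in\sC$, one asks for a weak solution that does not leave $\sC$. \citet*[Theorem~2.14]{AAS} proved that there is one when $\Gamma$ is a suitable limit of nonincreasing, nonnegativity preserving kernels and an associated family of Stochastic Differential Equations (SDEs) can be solved in $\sC$. Our purpose is to give a simpler proof of this theorem, under the same assumptions.

Two methods have been used for such questions. The first is specific to convolution kernels, and expresses the solution in terms of its past through the resolvent of the first kind. It was introduced by \citet*[Theorem~3.6]{ALP} for the nonnegative orthant; see \citet{ACPPS} for the unit ball under the same kernel conditions. The second is due to \citet{Alf}, who defined nonnegativity preserving kernels and treated general convex sets, for Lipschitz coefficients, by a splitting scheme that stays in $\sC$. \citet{AAS} extend this scheme to continuous coefficients and non-convolution kernels. They solve an SDE weakly on each time step, enlarging the probability space each time, and establish moment and error bounds for the scheme and an auxiliary process. Two convergence proofs follow, one for the time step and one for the kernel. We know of no other proof of their theorem. It has since been applied to matrix-valued equations by \citet{GO}. In the unconstrained case, \citet{BP} obtain weak solutions from an Euler scheme and a martingale problem, under an $L^{2+\varepsilon}$ condition on the diffusion kernel.

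We separate existence from invariance. Let $\Pi$ be the projection onto $\sC$. We solve \eqref{eq:SVE} in $\R^d$ with coefficients $b\circ\Pi$ and $\sigma\circ\Pi$, and check afterwards that the solution is in $\sC$. For a continuous kernel, this follows from two observations on $X_{t+h}$.
\begin{itemize}
\item The part of $X_{t+h}$ accumulated up to time $t$ is a limit of deterministic convex combinations of the $X_r$, $r\le t$. In mean square, it is thus no farther from $\sC$ than the farthest of them.
\item The remaining part is essentially one Euler step of an SDE that can be solved in $\sC$. It adds at most $o(h)$ to the mean squared distance.
\end{itemize}
The running maximum of the mean squared distance therefore has zero right derivative, and vanishes. This replaces the splitting scheme, its estimates and its convergence proof. Weak convergence is needed in one lemma only, in which $\sC$ plays no role. We use neither resolvents nor a limit theorem for stochastic integrals: the tools are the Burkholder--Davis--Gundy (BDG) inequality, Kolmogorov's criterion, and the theorems of Prokhorov and Skorokhod. Unlike the original proof, ours does not produce a domain-preserving discretization.

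Several ingredients are borrowed. The first observation is a resolvent-free counterpart of the representation used by \citet{ALP}, who also verify invariance after solving a modified equation in $\R^d$. Its weights are the coefficients of a triangular system studied by \citet[Section~2]{Alf} and \citet[Lemma~7.7]{AAS}. The latter also mention $b\circ\Pi$ and $\sigma\circ\Pi$, as extensions of coefficients given on $\sC$. The squared distance is a classical tool in the viability theory of SDEs, see \citet{AD} and \citet{BPQR}. Our compactness lemma combines the delay approximation of Tonelli and Carath\'eodory with the method of \citet{Sko}.

Section~\ref{S:main} contains the statements. Section~\ref{S:proofs} gives the probabilistic part of the proof, and Section~\ref{S:kernels} proves the one lemma that we need on kernels.

\medskip
\textbf{Notation.} Let $\Delta=\{(t,s):0\le s\le t\}$ and $\Delta_T=\Delta\cap[0,T]^2$. A kernel is a function $K:\Delta\to\R$ whose sections $K_t:=K(t,\cdot)\ind_{(0,t]}$ belong to $L^2(\R_+)$. In particular, $K_0=0$. We write $\|\cdot\|$ for the norm of $L^2(\R_+)$, $\|\cdot\|_p$ for that of $L^p(\Omega)$, and $|\cdot|$ for the Euclidean norm of vectors and matrices. We set $W_t=(t,B_t)\in\R^{1+d}$ and $f=(b,\sigma):\R^d\to\R^{d\times(1+d)}$, so that $f(x)\,\ud W_s=b(x)\,\ud s+\sigma(x)\,\ud B_s$. The constant $c$ may change from line to line.

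\section{Main existence and invariance results}\label{S:main}

A \emph{weak continuous solution} consists of a filtered probability space with the usual conditions, a Brownian motion $B$ for its filtration $(\cF_t)$, and a continuous adapted process $X$ that is a version of the right-hand side of the equation. Solutions are defined on $\R_+$ unless stated otherwise.

\subsection{Existence of a $\sC$-valued solution}
We first list the hypotheses of \citet{AAS}.

\begin{assumption}\label{ass:coef}
The maps $b,\sigma$ are continuous, and $|b(x)|+|\sigma(x)|\le C_{LG}(1+|x|)$ on $\R^d$ for some constant $C_{LG}$.
\end{assumption}

\begin{assumption}\label{ass:holder}
To each $S>0$ correspond $\eta>0$ and $\gamma\in(0,1/2]$ such that, for $(t,s)\in\Delta_S$,
\[
\|\Gamma_t-\Gamma_s\|^2=\int_s^t\Gamma(t,u)^2\,\ud u+\int_0^s(\Gamma(t,u)-\Gamma(s,u))^2\,\ud u\le\eta\,(t-s)^{2\gamma}.
\]
\end{assumption}

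\begin{definition}\label{def:pos}
A kernel $K\ge0$ \emph{preserves nonnegativity} if, for all $N\ge1$, $0\le t_1<\dots<t_N$ and $x\in\R^N$,
\[
\sum_{j\le i}K(t_i,t_j)\,x_j\ge0\ \text{ for all } i\le N
\quad\Longrightarrow\quad
\sum_{j:\,t_j\le u}K(u,t_j)\,x_j\ge0\ \text{ for all }u\ge0.
\]
\end{definition}

\begin{assumption}\label{ass:limit}
The kernel $\Gamma\ge0$ satisfies Assumption~\ref{ass:holder}, and there are kernels $\Gamma^n\ge0$ such that:
\begin{enumerate}
\item[(i)] each $\Gamma^n$ is continuous on $\Delta$, positive on the diagonal, nonincreasing in its first variable, and preserves nonnegativity;
\item[(ii)] the $\Gamma^n$ satisfy Assumption~\ref{ass:holder} with constants independent of $n$;
\item[(iii)] $\|\Gamma^n_t-\Gamma_t\|\to0$ for each $t\ge0$.
\end{enumerate}
\end{assumption}

For $\lambda\ge0$, we say that $\mathbf{SDE}_\lambda(\sC)$ holds if, for each $y\in\sC$, the equation
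\begin{equation}\label{eq:SDE}
\xi_t=y+\lambda\int_0^tf(\xi_s)\,\ud W_s
\end{equation}
has a weak solution that almost surely never leaves $\sC$. Finally, let $\Lambda_T=\{\Gamma(t,t):t\in[0,T]\}$ if $\Gamma$ is continuous on $\Delta_T$, and $\Lambda_T=\R_+$ if it is not.

\begin{theorem}[Abi Jaber, Alfonsi and Szulda]\label{thm:main}
Fix $T>0$, a closed convex set $\sC\subset\R^d$ and $X_0\in\sC$. Suppose that Assumptions~\ref{ass:coef} and~\ref{ass:limit} hold, as well as $\mathbf{SDE}_\lambda(\sC)$ for every $\lambda\in\Lambda_T$. Then \eqref{eq:SVE} has a weak continuous solution $X$ with
\[
\mathbb P\bigl(X_t\in\sC\text{ for all }t\in[0,T]\bigr)=1.
\]
On each interval $[0,S]$, its paths are H\"older continuous of every order smaller than the exponent $\gamma$ that Assumption~\ref{ass:holder} attaches to $\Gamma$ and $S$.
\end{theorem}

\begin{proof}
See Section~\ref{S:end}.
\end{proof}

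\subsection{An invariance principle for continuous kernels}
The theorem rests on the following property of the curve $t\mapsto\Gamma_t$. Here $\cconv$ denotes the closed convex hull in $L^2(\R_+)$.

\begin{definition}
A kernel $\Gamma$ has the \emph{convex hull property} if
\begin{equation}\label{eq:hull}
\Gamma_u\ind_{(0,t]}\in\cconv\{\Gamma_r:0\le r\le t\},\qquad 0\le t\le u.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:hull}
Under Assumption~\ref{ass:limit}, the kernels $\Gamma^n$ and $\Gamma$ have the convex hull property.
\end{lemma}

This deterministic fact is established in Section~\ref{S:kernels}. It allows us to apply the next result, proved in Section~\ref{S:distance}. We write $\Pi$ for the Euclidean projection onto $\sC$, and $\bar f=f\circ\Pi$. Since $\Pi$ is $1$-Lipschitz, $\bar f$ is continuous with linear growth under Assumption~\ref{ass:coef}.

\begin{prop}\label{prop:inv}
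Let $\sC$ be closed and convex, $X_0\in\sC$, and let Assumptions~\ref{ass:coef} and~\ref{ass:holder} hold. Suppose that $\Gamma\ge0$ is continuous on $\Delta_T$ and has the convex hull property, and that $\mathbf{SDE}_{\Gamma(t,t)}(\sC)$ holds for each $t\in[0,T]$. Then \emph{every} weak continuous solution of
\begin{equation}\label{eq:proj}
X_t=X_0+\int_0^t\Gamma(t,s)\,\bar f(X_s)\,\ud W_s,\qquad t\in[0,T],
\end{equation}
almost surely stays in $\sC$ on $[0,T]$.
\end{prop}

\begin{remark}
The argument of \citet[Section~5.5]{AAS} distinguishes two cases: either $\Gamma$ itself has the properties in Assumption~\ref{ass:limit}(i), or $\Lambda_T=\R_+$. The statement also allows kernels that fall in neither case, such as $\Gamma(t,s)=s$, with $\Gamma^n=\Gamma+1/n$. They need no separate treatment here, because \eqref{eq:hull} passes to the limit and does not involve the values on the diagonal.
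\end{remark}

\section{Proofs of Proposition~\ref{prop:inv} and Theorem~\ref{thm:main}}\label{S:proofs}

\subsection{Moment estimates}
Let $p\ge2$, $k\in L^2(0,S)$, and let $H$ be progressively measurable. The Cauchy--Schwarz inequality for the drift and the BDG inequality for the martingale part, followed by Minkowski's inequality in $L^{p/2}(\Omega)$, give
\begin{equation}\label{eq:BDG}
\Bigl\|\int_0^Sk(s)H_s\,\ud W_s\Bigr\|_p^2\le c_{p,S}\int_0^Sk(s)^2\,\|H_s\|_p^2\,\ud s.
\end{equation}
We use Kolmogorov's criterion in the following form \citep[Theorems~I.2.1 and~XIII.1.8]{RY}. If $\|Y_t-Y_s\|_p\le c_p|t-s|^\gamma$ on $[0,S]$ for all $p\ge2$, then $Y$ has a version that is H\"older continuous of every order smaller than $\gamma$. Continuous processes that start from the same point and satisfy these bounds with the same constants form a tight family.

Until the end of Section~\ref{S:stab}, we fix a measurable $F:\R_+\times\R^d\to\R^{d\times(1+d)}$, continuous in its second variable, with $|F(s,x)|\le C_F(1+|x|)$. For a kernel $K$ and a delay $\delta\ge0$, we denote by $\mathcal E(K,\delta)$ the equation
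\[
X_t=X_0+\int_0^tK(t,s)\,F\bigl(s,X_{(s-\delta)^+}\bigr)\,\ud W_s.
\]
The next bound is of a standard type, compare \citet[Lemma~3.1]{ALP}.

\begin{lemma}\label{lem:mom}
Let $K$ satisfy Assumption~\ref{ass:holder}, let $X$ be a continuous solution of $\mathcal E(K,\delta)$ on $[0,S]$, and let $p\ge2$. Then, for a constant $c$ depending only on $p,S,\eta,\gamma,C_F$ and $d$,
\[
\|X_t\|_p\le c\,(1+|X_0|),\qquad\|X_t-X_s\|_p\le c\,(1+|X_0|)\,(t-s)^\gamma,\qquad(t,s)\in\Delta_S.
\]
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:|X_t|\ge N\}$ and $g(t)=1+\|X_t\ind_{\{t<\tau\}}\|_p^2$, a bounded function. On $\{t<\tau\}$, the integral defining $X_t$ is unchanged if the integrand is multiplied by $\ind_{\{s<\tau\}}$. Thus, by \eqref{eq:BDG},
\[
g(t)\le c\,(1+|X_0|^2)+c\int_0^tK(t,s)^2\,g\bigl((s-\delta)^+\bigr)\,\ud s.
\]
For $a,r>0$, set $U=\sup_{t\le S}e^{-at}g(t)$ and split the integral at $(t-r)^+$. This gives
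\[
U\le c\,(1+|X_0|^2)+c\,\eta\,\bigl(r^{2\gamma}+e^{-ar}S^{2\gamma}\bigr)\,U.
\]
Choose $r$ small, then $a$ large, so that the last term is at most $U/2$. The first bound follows by letting $N\to\infty$. The second one follows from \eqref{eq:BDG} with $k=K_t-K_s$.
\end{proof}

\subsection{Stability and existence in $\R^d$}\label{S:stab}

\begin{lemma}\label{lem:stab}
Let $K$ satisfy Assumption~\ref{ass:holder}.
\begin{enumerate}
\item[(a)] Let $K^n$ satisfy Assumption~\ref{ass:holder} with constants independent of $n$, let $\|K^n_t-K_t\|\to0$ for each $t$, and let $0\le\delta_n\to0$. If $(X^n,B^n)$ are weak continuous solutions of $\mathcal E(K^n,\delta_n)$, then a subsequence converges in law in $C(\R_+,\R^{2d})$ to a weak continuous solution of $\mathcal E(K,0)$.
\item[(b)] The equation $\mathcal E(K,0)$ has a weak continuous solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sequence is tight by Lemma~\ref{lem:mom}. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to copies on one probability space such that $(X^n,B^n)\to(X,B)$ locally uniformly, almost surely. For $s<t$, the independence of $B^n_t-B^n_s$ from $(X^n_r,B^n_r)_{r\le s}$ passes to the limit. Hence $B$ is a Brownian motion for the usual augmentation of the filtration of $(X,B)$.

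Fix $t>0$, and let $\HH=L^2(\Omega\times(0,t))$. Put
\[
F^n_s=F\bigl(s,X^n_{(s-\delta_n)^+}\bigr),\quad F_s=F(s,X_s),\quad H^n_s=K^n(t,s)F^n_s,\quad H_s=K(t,s)F_s.
\]
We have $F^n_s\to F_s$ almost surely, and $\sup_{n}\sup_{s\le t}\|F^n_s\|_4<\infty$ by Lemma~\ref{lem:mom}. So $\|F^n_s-F_s\|_2$ tends to $0$ boundedly on $[0,t]$, and by dominated convergence
\[
\|H^n-H\|_{\HH}\le c\,\|K^n_t-K_t\|+\Bigl(\int_0^tK(t,s)^2\,\|F^n_s-F_s\|_2^2\,\ud s\Bigr)^{1/2}\longrightarrow0.
\]
Divide $(0,t]$ into $m$ equal intervals. Let $A_m$ replace a function of time, on each interval, by its mean over the preceding one, and by $0$ on the first one. The $A_m$ are contractions of $L^2(0,t)$ that converge strongly to the identity, as one checks on continuous functions. The same is then true on $\HH$. Since $A_m$ preserves adaptedness, \eqref{eq:BDG} gives, on the original space of $(X^n,B^n)$,
\[
\Bigl\|X^n_t-X_0-\int_0^t(A_mH^n)_s\,\ud W^n_s\Bigr\|_2\le c\,\|H^n-A_mH^n\|_{\HH},\qquad W^n_s=(s,B^n_s).
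\]
The integral is a finite sum. The inequality therefore involves only the law of $(X^n,B^n)$, and holds for the copies. For these, each term of the sum converges in probability as $n\to\infty$, and Fatou's lemma yields
\[
\Bigl\|X_t-X_0-\int_0^t(A_mH)_s\,\ud W_s\Bigr\|_2\le c\,\|H-A_mH\|_{\HH}.
\]
Letting $m\to\infty$, we obtain $X_t=X_0+\int_0^tH_s\,\ud W_s$.

(b) For $\delta>0$, the equation $\mathcal E(K,\delta)$ is explicit. Once $X$ is known on $[0,j\delta]$, with bounded moments of all orders, the right-hand side defines it on $[0,(j+1)\delta]$. It has again bounded moments and a continuous version, by \eqref{eq:BDG} and Kolmogorov's criterion. Now apply (a) with $K^n=K$ and $\delta_n=1/n$.
\end{proof}

With $F(s,x)=f(x)$, Lemmas~\ref{lem:mom} and~\ref{lem:stab}(b) already give the unconstrained result of \citet[Theorem~2.5]{AAS}, with no approximation of the kernel.

\subsection{Control of the distance to the domain}\label{S:distance}
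Set $v(x)=x-\Pi x$ and $\phi(x)=|v(x)|^2=\min_{z\in\sC}|x-z|^2$. The map $v$ is Lipschitz and $\phi$ is convex. For $h\le1$, an integral $R=\int_t^{t+h}D_s\,\ud W_s$ with $\sup_s\|D_s\|_2\le e$ satisfies
\begin{equation}\label{eq:short}
\|R\|_2\le2e\sqrt h,\qquad\bigl\|\E[R\,|\,\cF_t]\bigr\|_2\le e\,h,
\end{equation}
by It\^o's isometry and because the martingale part has zero conditional mean.

The following lemma is the only place where $\mathbf{SDE}_\lambda(\sC)$ is used. Its starting point is deterministic, so that weak solutions of \eqref{eq:SDE} never have to be selected measurably or concatenated.

\begin{lemma}\label{lem:euler}
Under Assumption~\ref{ass:coef} and $\mathbf{SDE}_\lambda(\sC)$, there is a function $\theta$ with $\theta(0+)=0$ such that
\[
\E\bigl[\phi\bigl(x+\lambda\bar f(x)W_h\bigr)\bigr]\le\phi(x)+h\,\theta(h)\,(1+|x|^4),\qquad x\in\R^d,\ 0<h\le1.
\]
\end{lemma}

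\begin{proof}
For each $\varepsilon>0$ there is $L_\varepsilon$ such that
\begin{equation}\label{eq:modulus}
|f(z)-f(y)|\le\varepsilon\,(1+|y|^2)+L_\varepsilon|z-y|,\qquad y,z\in\R^d.
\end{equation}
Indeed, the bound $|f(z)-f(y)|\le C_{LG}(2+2|y|+|z-y|)$ suffices for $y$ outside a large ball. For $y$ in that ball, use local uniform continuity when $|z-y|$ is small, and the same bound otherwise.

Let $\xi$ be a $\sC$-valued solution of \eqref{eq:SDE} started at $y=\Pi x$. We may compute the expectation on the space of $\xi$. Lemma~\ref{lem:mom} with $K\equiv\lambda$ gives $\|\xi_s-y\|_2\le c\,(1+|y|)\sqrt s$ for $s\le1$. By \eqref{eq:modulus},
\[
e:=\lambda\sup_{s\le h}\|f(y)-f(\xi_s)\|_2\le\omega(h)\,(1+|y|^2),\qquad\omega(h):=c\inf_{\varepsilon>0}\bigl(\varepsilon+L_\varepsilon\sqrt h\bigr),
\]
where $\omega$ does not depend on $x$ and $\omega(0+)=0$. Now
\[
x+\lambda\bar f(x)W_h-\xi_h=v(x)+R,\qquad R=\lambda\int_0^h\bigl(f(y)-f(\xi_s)\bigr)\,\ud W_s.
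\]
Since $\xi_h\in\sC$, we deduce from \eqref{eq:short} that
\[
\E\bigl[\phi\bigl(x+\lambda\bar f(x)W_h\bigr)\bigr]\le\E\bigl[|v(x)+R|^2\bigr]\le\phi(x)+2\,|v(x)|\,e\,h+4e^2h.
\]
This proves the claim, because $|y|+|v(x)|\le c\,(1+|x|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
By Lemma~\ref{lem:mom} and \eqref{eq:BDG}, the affine map
\[
I(k)=X_0+\int_0^Tk(s)\,\bar f(X_s)\,\ud W_s
\]
is continuous from $L^2(\R_+)$ to $L^4(\Omega)$, and $X_r=I(\Gamma_r)$ for $r\le T$. Consequently $k\mapsto\E[\phi(I(k))]$ is convex and continuous, and
\[
M(t)=\max_{r\le t}\E[\phi(X_r)]
\]
is continuous and nondecreasing on $[0,T]$, with $M(0)=0$. We claim that, for each fixed $t<T$,
\begin{equation}\label{eq:claim}
\E[\phi(X_{t+h})]\le M(t)+o(h)\qquad\text{as }h\downarrow0.
\end{equation}
Then $M$ has zero right derivative on $[0,T)$, and so $M\equiv0$. As $X$ is continuous and $\sC$ is closed, the proposition follows.

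To prove \eqref{eq:claim}, let $\lambda=\Gamma(t,t)$ and set
\[
G=I\bigl(\Gamma_{t+h}\ind_{(0,t]}\bigr),\qquad Y=G+\lambda\bar f(G)(W_{t+h}-W_t),\qquad R=X_{t+h}-Y.
\]
The convex hull property gives $\E[\phi(G)]\le M(t)$. Moreover, $G$ is $\cF_t$-measurable, and $G\to X_t$ in $L^4(\Omega)$ since $\|\Gamma_{t+h}\ind_{(0,t]}-\Gamma_t\|\le\|\Gamma_{t+h}-\Gamma_t\|\to0$. The increment $W_{t+h}-W_t$ is independent of $\cF_t$ and has the law of $W_h$. Hence Lemma~\ref{lem:euler} yields
\begin{equation}\label{eq:Y}
\E[\phi(Y)]\le\E[\phi(G)]+h\,\theta(h)\bigl(1+\E[|G|^4]\bigr)\le M(t)+o(h).
\end{equation}

It remains to see that $R$ is negligible. We have $R=\int_t^{t+h}D_s\,\ud W_s$, with
\[
D_s=\Gamma(t+h,s)\,\bar f(X_s)-\Gamma(t,t)\,\bar f(G).
\]
As $h\downarrow0$, uniformly in $s\in[t,t+h]$, we have $\Gamma(t+h,s)\to\Gamma(t,t)$, while $X_s$ and $G$ tend to $X_t$ in $L^4(\Omega)$. Since $\bar f$ is continuous with linear growth, $\sup_s\|D_s\|_2\to0$. By \eqref{eq:short},
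\[
\|R\|_2=o(\sqrt h),\qquad\bigl\|\E[R\,|\,\cF_t]\bigr\|_2=o(h),\qquad\|v(Y)-v(G)\|_2\le c\,\|Y-G\|_2=O(\sqrt h).
\]
Finally, $\phi(X_{t+h})\le|X_{t+h}-\Pi Y|^2=|v(Y)+R|^2$, so that
\[
\E[\phi(X_{t+h})]\le\E[\phi(Y)]+2\,\E\bigl[v(G)\cdot\E[R\,|\,\cF_t]\bigr]+2\,\E\bigl[(v(Y)-v(G))\cdot R\bigr]+\|R\|_2^2.
\]
The last three terms are $o(h)$ by the Cauchy--Schwarz inequality. Together with \eqref{eq:Y}, this gives \eqref{eq:claim}.
\end{proof}

\subsection{Conclusion}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F(s,x)=\bar f(x)$ for $s\le T$ and $F(s,x)=f(x)$ for $s>T$. A solution of $\mathcal E(\Gamma,0)$ that stays in $\sC$ on $[0,T]$ has $F(s,X_s)=f(X_s)$ for all $s\ge0$, and thus solves \eqref{eq:SVE} on $\R_+$. It has the stated H\"older regularity by Lemma~\ref{lem:mom} and Kolmogorov's criterion. We only have to find such a solution.

If $\Gamma$ is continuous on $\Delta_T$, take the solution given by Lemma~\ref{lem:stab}(b). It stays in $\sC$ on $[0,T]$ by Lemma~\ref{lem:hull} and Proposition~\ref{prop:inv}.

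Otherwise $\Lambda_T=\R_+$, and the same argument applies to each $\Gamma^n$. We obtain solutions $X^n$ of $\mathcal E(\Gamma^n,0)$ that stay in $\sC$ on $[0,T]$. By Lemma~\ref{lem:stab}(a) with $\delta_n=0$, a subsequence converges in law to a solution $X$ of $\mathcal E(\Gamma,0)$. The paths that map $[0,T]$ into $\sC$ form a closed subset of $C(\R_+,\R^d)$, so $X$ belongs to it almost surely.
\end{proof}

\section{The convex hull property of nonnegativity preserving kernels}\label{S:kernels}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
The case $t=0$ of \eqref{eq:hull} is trivial, so fix $0<t\le u$. We begin with $K=\Gamma^n$. Let $N\ge1$ and $t_i=it/N$. The matrix $A=(K(t_i,t_j)\ind_{\{j\le i\}})_{1\le i,j\le N}$ is triangular with positive diagonal. There are thus unique numbers $p_1,\dots,p_N$ with
\begin{equation}\label{eq:weights}
K(u,t_j)=\sum_{i\ge j}p_i\,K(t_i,t_j),\qquad1\le j\le N.
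\end{equation}
If $x\in\R^N$ is such that $Ax$ is the $i$-th coordinate vector, then $p_i=\sum_jK(u,t_j)x_j$, which is nonnegative by Definition~\ref{def:pos}.

We also have $\sum_ip_i\le1$. This is clear if all $p_i$ vanish. If not, let $j$ be the first index with $p_j>0$. Then \eqref{eq:weights} shows that $K(u,t_j)\ge p_jK(t_j,t_j)>0$. Since $K(t_i,t_j)\ge K(u,t_j)$ for $i\ge j$, it also shows that $K(u,t_j)\ge K(u,t_j)\sum_ip_i$, as required.

As $K_0=0$, the function $k=\sum_ip_iK_{t_i}$ is therefore a convex combination of $K_{t_0},\dots,K_{t_N}$. It vanishes outside $(0,t]$, and $k(s)=\sum_{i\ge j}p_iK(t_i,s)$ for $s\in(t_{j-1},t_j]$. Comparing with \eqref{eq:weights}, we get
\[
|K(u,s)-k(s)|\le2\,w(t/N),\qquad0<s\le t,
\]
where $w$ is the modulus of continuity of $K$ on $\Delta_u$. Letting $N\to\infty$ proves \eqref{eq:hull} for $\Gamma^n$.

It follows that the distance from $\Gamma_u\ind_{(0,t]}$ to $\cconv\{\Gamma_r:0\le r\le t\}$ is at most $2\sup_{r\le u}\|\Gamma^n_r-\Gamma_r\|$, for every $n$. By Assumption~\ref{ass:limit}(ii) and (iii), the curves $r\mapsto\Gamma^n_r$ are equicontinuous and converge pointwise, hence uniformly on $[0,u]$. This distance is thus zero.
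\end{proof}

\end{document}
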